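\documentclass[11pt,twoside]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{teo}[lema]{Theorem}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\newcommand{\Su}{\mathbb{S}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\E}{\mathtt{E}(\mathcal{H}(X))}

\begin{document}

\noindent{\bf\LARGE Minimal Finite Models via Open Covers}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Barmak and Minian on the smallest space with the homotopy groups of a sphere. One induction with the Mayer--Vietoris sequence yields the number of points and the topology together. The same sequence gives their description of the minimal finite models of graphs.
\end{abstract}

\noindent{\small\it 2020 Mathematics Subject Classification. \rm 55P10, 55P15, 55N10, 06A07.}

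\noindent{\small\it Key words and phrases. \rm Finite Spaces, Open Covers, Spheres, Graphs.}

\section{Introduction}

This paper concerns the number of points that a space needs in order to have the homotopy groups of a sphere. A \textit{finite model} of a space is a finite space of the same weak homotopy type, and it is \textit{minimal} if no other model has fewer points.

McCord \cite{Mcc} constructed a model $\Su^nS^0$ of $S^n$ with $2n+2$ points, and May \cite{May} conjectured that it is minimal. Barmak and Minian \cite{BM} settled the conjecture in the following form.

\begin{teo}[Barmak--Minian]\label{spheres}
If the homotopy groups of a space $X$, including $\pi_0$, are those of $S^n$, then $\#X\ge 2n+2$. Up to homeomorphism, exactly one such space has $2n+2$ points, namely $\Su^nS^0$.
\end{teo}

Their proof (see also \cite[Chapter 3]{Bar}) passes to the core of $X$ in the sense of Stong \cite{Sto}, which is a poset without beat points. It bounds the height of this poset by means of Hurewicz's theorem and McCord's weak equivalence with the order complex. One combinatorial argument then produces $2n+2$ points, and a second one recovers the order in the case of equality.

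The proof in Section 2 works with the open sets of $X$ itself. We cover $X$ by as few minimal open sets as possible. The Mayer--Vietoris sequence moves a nonzero homology class one degree down, into a subspace with at least two fewer points. When exactly two points are lost, the cover exhibits $X$ as the non-Hausdorff suspension of that subspace. For the bound and the uniqueness, the only fact needed about finite spaces is that minimal open sets are contractible. We use no $T_0$-reduction, partial order, core or simplicial complex.

\medskip

Some comments on earlier work are in order. Our contribution is the proof, and the statements are known. In particular, the homological Theorem \ref{homology} can be deduced from \cite{BM}, and Meshulam \cite{Mes} notes that its version for order complexes follows from a result of Kozlov \cite{Koz}.

The closest argument that we know is the induction on vertex links which shows that a flag complex with $\rH_n\neq 0$ has at least $2n+2$ vertices; see Kahle \cite[Lemmas 5.2 and 5.3]{Kah}. We borrow from it the idea of losing two points in each degree. To reach Theorem \ref{spheres} by that route one must also pass to a $T_0$-space, compare it with its order complex, treat the case of equality, and recover the topology from the complex. The induction below needs none of these additional steps. Bradley \cite{Bra} has used the Mayer--Vietoris sequence of covers like ours in an algorithm for computing Betti numbers.

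\medskip

The method also gives the second theorem of \cite{BM}. For $n\ge 1$ put
$$m(n)=\min\{i+j \mid i,j\ge 1,\ (i-1)(j-1)\ge n\}.$$

\begin{teo}[Barmak--Minian]\label{graphs}
For $n\ge 1$ and a finite $T_0$-space $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is a minimal finite model of the wedge $\bigvee^nS^1$ of $n$ circles.
\item[(b)] $h(X)=2$, $\#X=m(n)$ and $\#\E=\#X+n-1$.
\end{enumerate}
\end{teo}

In this statement $X$ is regarded as a poset, $h(X)$ is the number of points in a longest chain, and $\E$ is the edge set of the Hasse diagram. The proof is in Section 3, where a count of path components replaces the study of edge-path groups in \cite{BM}.

\section{Preliminaries and the case of the spheres}

We write $\rH_*$ for reduced singular homology with integer coefficients, defined by the augmented chain complex. Thus $\rH_n(\emptyset)\neq 0$ exactly when $n=-1$. We use two classical results, both valid without separation axioms.

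\medskip

\noindent\textit{Mayer--Vietoris} \cite[Section 2.2]{Hat}. If $X$ is the union of open sets $U$ and $V$, possibly disjoint, then for every $n\ge 0$ there is an exact sequence
$$\rH_n(U)\oplus\rH_n(V)\longrightarrow\rH_n(X)\longrightarrow\rH_{n-1}(U\cap V).$$

\noindent\textit{Hurewicz} \cite[Theorems 2A.1 and 4.32]{Hat}. If $n\ge 1$ and $X$ is $(n-1)$-connected, then $\rH_n(X)$ is the abelianization of $\pi_n(X)$.

\medskip

Each point $x$ of a finite space has a smallest open neighbourhood $U_x$, called its \textit{minimal open set}. The next lemma is standard \cite[Lemma 6]{Mcc}.

\begin{lema}\label{cone}
The space $U_x$ is contractible.
\end{lema}

\begin{proof}
Define $F:U_x\times[0,1]\to U_x$ by $F(y,t)=y$ for $t<1$ and $F(y,1)=x$. An open set $O\subsetneq U_x$ does not contain $x$, so $F^{-1}(O)=O\times[0,1)$ is open. Hence $F$ is continuous.
\end{proof}

The \textit{non-Hausdorff suspension} $\Su W$ of a space $W$ is obtained by adding two points $a,b$ and three open sets $W\cup\{a\}$, $W\cup\{b\}$, $W\cup\{a,b\}$. Since $\Su\emptyset=S^0$, we put $\Su^{-1}S^0=\emptyset$ and $\Su^nS^0=\Su(\Su^{n-1}S^0)$ for $n\ge 0$. This space has $2n+2$ points.

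\begin{teo}\label{homology}
Let $n\ge -1$. If $X$ is a space with at most $2n+2$ points and $\rH_n(X)\neq 0$, then $X$ is homeomorphic to $\Su^nS^0$. In particular, $\#X=2n+2$.
\end{teo}

\begin{proof}
We use induction on $\#X$, for all $n$ at once. If $X$ is empty, then $n=-1$ and we are done. Otherwise $n\ge 0$, and we write
$$X=U_{x_1}\cup\dots\cup U_{x_k}$$
with $k$ as small as possible. Then $k\ge 2$ by Lemma \ref{cone}. Also $x_i\notin U_{x_j}$ for $i\neq j$, since otherwise $U_{x_i}\subseteq U_{x_j}$ could be omitted. Put
$$V=U_{x_2}\cup\dots\cup U_{x_k},\qquad W=U_{x_1}\cap V.$$

The set $V$ misses $x_1$, so it has fewer than $2n+2$ points and $\rH_n(V)=0$ by induction. Since $\rH_n(U_{x_1})=0$ too, Mayer--Vietoris gives $\rH_{n-1}(W)\neq 0$.

The set $W$ misses every $x_i$, so $\#W\le 2n+2-k\le 2n$. By induction, $W\cong\Su^{n-1}S^0$ and $\#W=2n$. This forces $k=2$ and $X=W\cup\{x_1,x_2\}$, whence $U_{x_1}=W\cup\{x_1\}$ and $U_{x_2}=W\cup\{x_2\}$. An open set of $X$ either lies in the open set $W$ or contains one of these two sets. Therefore $X=\Su W\cong\Su^nS^0$.
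\end{proof}

\begin{proof}[Proof of Theorem \ref{spheres}]
We have $\rH_n(X)\cong\mathbb{Z}$, by Hurewicz if $n\ge 1$, and because $X$ has two path components if $n=0$. By Theorem \ref{homology}, either $\#X>2n+2$ or $X\cong\Su^nS^0$. As in \cite{BM}, the bound is attained by McCord's example: there is a weak homotopy equivalence $S^n\to\Su^nS^0$ \cite{Mcc}.
\end{proof}

\section{The first Betti number and models of graphs}

A finite $T_0$-space is partially ordered by setting $y\le x$ when $y\in U_x$. Theorem \ref{graphs} is stated in terms of this order, so we now use two results of McCord \cite{Mcc}. Every finite space is homotopy equivalent to a $T_0$ quotient of itself, and every finite $T_0$-space is weakly equivalent to its order complex, the simplicial complex of its nonempty chains.

We write $b_1(X)$ for the rank of $H_1(X)$. It depends only on the weak homotopy type of $X$ \cite[Proposition 4.21]{Hat}.

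\begin{obs}\label{euler}
If $h(X)=2$, the order complex is the graph underlying the Hasse diagram. If this graph has $c$ components, then $b_1(X)=\#\E-\#X+c$. Such an $X$ is a finite model of $\bigvee^nS^1$ exactly when it is connected and $\#\E=\#X+n-1$.
\end{obs}

\begin{lema}\label{betti}
Let $X$ be a nonempty finite $T_0$-space with maximal points $x_1,\dots,x_i$. If each $U_{x_r}$ contains at most $j$ minimal points of $X$, then $b_1(X)\le(i-1)(j-1)$.
\end{lema}

\begin{proof}
Put $V_r=U_{x_1}\cup\dots\cup U_{x_r}$ and, for $r\ge 2$, put $W_r=U_{x_r}\cap V_{r-1}$. If $y\in W_r$, then $U_y\subseteq W_r$ is path connected and contains a minimal point of $X$. Since $W_r\subseteq U_{x_r}$, it follows that $W_r$ has at most $j$ path components. So $\rH_0(W_r)$ has rank at most $j-1$, and Mayer--Vietoris and Lemma \ref{cone} give
$$b_1(V_r)\le b_1(V_{r-1})+j-1.$$
As $b_1(V_1)=0$ and $V_i=X$, the bound follows.
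\end{proof}

\begin{prop}\label{bound}
Let $X$ be a finite $T_0$-space with $b_1(X)\ge n\ge 1$. Then $\#X\ge m(n)$. If equality holds, then $X$ is connected and $h(X)=2$.
\end{prop}

\begin{proof}
Let $M$ be the set of maximal points. Choose $x\in M$ so that the set $A$ of minimal points in $U_x$ is as large as possible, and put $i=\#M$ and $j=\#A$. Lemma \ref{betti} gives $(i-1)(j-1)\ge n$. In particular $j\ge 2$, so $x$ is not minimal and all points of $A$ lie strictly below $x$. Hence $A\cap M=\emptyset$ and $\#X\ge i+j\ge m(n)$.

If equality holds, then $X=A\cup M$, and so $h(X)=2$. No point of $M$ is minimal: it would form a component by itself, and deleting it would preserve $b_1$ and violate the bound just proved. Thus all minimal points lie in $U_x$. Every $U_y$ therefore meets $U_x$, and $X$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graphs}]
We start with the construction used in \cite{BM}. Take $i,j$ attaining $m(n)$. The complete bipartite graph $K_{i,j}$ has $(i-1)(j-1)\ge n$ edges outside a spanning tree. Keep the tree and $n$ of these edges, and place one side of the bipartition above the other. By Remark \ref{euler}, this is the Hasse diagram of a model of $\bigvee^nS^1$ with $m(n)$ points. No finite model is smaller, by Proposition \ref{bound} applied to its $T_0$ quotient. So a finite model is minimal exactly when it has $m(n)$ points.

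If (a) holds, then $\#X=m(n)$. Proposition \ref{bound} gives $h(X)=2$, and Remark \ref{euler} gives the number of edges.

If (b) holds, then $b_1(X)=n-1+c\ge n$ by Remark \ref{euler}, so $X$ is connected by Proposition \ref{bound}. By the same remark $X$ is a model of $\bigvee^nS^1$, and it has $m(n)$ points.
\end{proof}

\end{document}
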